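\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}

\title[The critical boundary for the branching random walk]{An exact survival criterion for the branching random walk killed below a curved boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a branching random walk killed below a regular boundary survives if and only if an explicit first-order differential equation has a global positive solution. This settles the critical case left open by B.~Jaffuel and locates the threshold to all orders in iterated logarithms, for branching Brownian motion as well. We also prove that the consistent maximal displacement of a non-arithmetic branching random walk converges in law after centering.
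\end{abstract}

\maketitle

\section{Introduction}

Let $(\xi_1,\dots,\xi_\nu)$ be a random finite family of real numbers, possibly empty. Start with one particle at the origin. At each step, replace every particle, located at $y$ say, by children located at $y+\xi_1,\dots,y+\xi_\nu$, using independent copies of the family for different particles. We write $S(u)$ for the position of a particle $u$, $|u|$ for its generation, and $u_k$ for its ancestor in generation $k$.

We make two assumptions, which are discussed in the Appendix. The first is the usual normalization, under which the rightmost particle has speed zero:
\begin{equation}\label{e:bord}
\E\sum_i e^{\xi_i}=1,\qquad \E\sum_i \xi_ie^{\xi_i}=0,\qquad \sigma^2:=\E\sum_i\xi_i^2e^{\xi_i}>0.
\end{equation}
The second is that, for some $\delta\in(0,1]$,
\begin{equation}\label{e:mom}
\E\nu<\infty,\qquad \E\Big[\Big(\sum_i e^{t\xi_i}\Big)^{1+\delta}\Big]<\infty\quad\text{for }|t-1|\le\delta .
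\end{equation}
Throughout the paper,
$$\kappa:=\pi^2\sigma^2/2,\qquad a_c:=\tfrac32(6\kappa)^{1/3}.$$

Given a function $f\ge0$, kill every particle of generation $n$ that lies strictly below $-f(n)$. Let $A(f)$ be the event of survival, that is, the existence of an infinite line of descent with $S(u_n)\ge-f(n)$ for all $n$. For which $f$ is $\P(A(f))$ positive? A linear $f$ allows survival exactly when its slope is positive \cite{BLSW}. B.~Jaffuel \cite{Jaf} found the right scale and proved the following, under comparable moment assumptions.

\begin{theorem}[Jaffuel]\label{t:jaf}
If $f(n)=an^{1/3}$, then $\P(A(f))>0$ for $a>a_c$ and $\P(A(f))=0$ for $a<a_c$.
\end{theorem}

The case $a=a_c$ was left open. For binary branching Brownian motion, whose critical constant is $A_c=3^{4/3}\pi^{2/3}2^{-7/6}\approx4.13$, M.~Roberts \cite{Rob} showed that survival is possible above $\sqrt2\,t-A_ct^{1/3}+t^{1/3}/\log^2t-O(1)$. To our knowledge, no extinction result finer than Theorem~\ref{t:jaf} is available for either model. Our main result is a necessary and sufficient condition.

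\begin{theorem}\label{t:crit}
Let $f:[0,\infty)\to[0,\infty)$ be of class $C^1$, with $f'(t)=O(t^{-2/3})$ as $t\to\infty$. Then $\P(A(f))>0$ if and only if the equation
\begin{equation}\label{e:ode}
L'(t)=f'(t)-\frac{\kappa}{L(t)^2}
\end{equation}
has a positive solution on some half-line $[t_0,\infty)$.
\end{theorem}

Let $\log_j$ be the $j$-th iterate of the logarithm and let $\Pi_j:=\log_1t\cdots\log_jt$. For $k\ge1$, $\theta\ge0$ and large $t$, put
$$\varepsilon_{k,\theta}:=\frac1{\Pi_1^2}+\dots+\frac1{\Pi_{k-1}^2}+\frac{\theta}{\Pi_k^2}.$$

\begin{theorem}\label{t:seuil}
Let $f\ge0$ be equal to $a_ct^{1/3}(1-\varepsilon_{k,\theta})$ for large $t$. Then $\P(A(f))>0$ if and only if $\theta\le1$.
\end{theorem}

In particular, the walk survives in the critical case $f(n)=a_cn^{1/3}$, and the second term of the critical boundary is $-a_cn^{1/3}/\log^2n$.

\begin{coroll}\label{c:bbm}
Consider standard branching Brownian motion with binary branching at rate one. The event that some line of descent stays above $\sqrt2\,t-A_ct^{1/3}(1-\varepsilon_{k,\theta})$ for all large $t$ has positive probability if and only if $\theta\le1$.
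\end{coroll}

Roberts' curve corresponds to $k=1$ and $\theta=1/A_c$.

Our last result concerns constant boundaries. The \emph{consistent maximal displacement} is
$$\mathcal C_n:=\min_{|u|=n}\ \max_{k\le n}\,(-S(u_k)),\qquad \min\emptyset=+\infty .$$
Thus $q_n(x):=\P(\mathcal C_n\le x)$ is the probability that the walk killed below $-x$ is alive at time $n$. Put $\ell_n:=(3\kappa n)^{1/3}$. It is known that $\mathcal C_n/\ell_n\to1$ on the event of non-extinction \cite{FZ,FHS,Mal}, and that $\log q_n(x)\sim-\ell_n$ \cite{AJ}. For branching Brownian motion, the problem goes back to H.~Kesten \cite{Kes}. It was solved up to bounded terms in \cite{BBS,Rob}, and then completely by P.~Maillard and J.~Schweinsberg \cite{MS}. For random walks, we are not aware of a proof that $\mathcal C_n-\ell_n$ is even tight.

Define a centered random variable $\zeta$ of variance $\sigma^2$ by $\E g(\zeta)=\E\sum_ie^{\xi_i}g(\xi_i)$. For $x\ge0$, let $R(x)$ be $x$ plus the mean undershoot below $0$ of a random walk with steps $\zeta$ started at $x$. Let $D:=\lim_n\sum_{|u|=n}(-S(u))e^{S(u)}$ be the limit of the derivative martingale, and put
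$$\Phi(y):=1-\E\exp(-e^yD).$$

\begin{theorem}\label{t:cmd}
Assume that $\zeta$ is not concentrated on $d\mathbb Z$ for any $d>0$. Then, for all $y\in\R$ and $x\ge0$, as $n\to\infty$,
$$\P(\mathcal C_n-\ell_n\le y)\to\Phi(y-c_*),\qquad q_n(x)\sim R(x)\,e^{x-\ell_n-c_*}.$$
Here $c_*:=\frac34-c_0-c_1$, where
$$c_0:=\lim_{x\to\infty}(R(x)-x),\qquad c_1:=\lim_{z\to\infty}(e^z\Phi(-z)-z).$$
\end{theorem}

The method comes from J.~B\'erard and J.-B.~Gou\'er\'e \cite{BG}, who were themselves inspired by \cite{DS,MMQ}. To reprove the theorem of \cite{GHS} on linear boundaries, they trap the solution of a monotone non-linear convolution equation between a super-solution and a sub-solution. Both are cut from one arch of a complex exponential solution of the linearized equation. We let the width $L$ of the arch vary in time according to \eqref{e:ode}. That equation is not new: it underlies the moment computations of \cite{Jaf,Rob}. What we add is a pair of corrections to the arch, a constant and an exponential boundary layer, thanks to which \emph{all} errors are absorbed by a bounded shift of the boundary. A bounded shift has no effect on the possibility of survival, so the criterion is exact.

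Section~\ref{s:eq} sets up the non-linear equation, and Section~\ref{s:lin} treats its linearization in a moving strip. The super- and sub-solutions are built in Section~\ref{s:build}, and Section~\ref{s:proof} deduces Theorems~\ref{t:crit} and~\ref{t:seuil} and Corollary~\ref{c:bbm}. In Section~\ref{s:flat} we sharpen the construction for a constant boundary and prove Theorem~\ref{t:cmd}. Section~\ref{s:disc} relates the results to oscillation theory.

\section{Equations for the survival probabilities}\label{s:eq}

\subsection{Statement of the results}

For measurable $h:\R\to[0,1]$, let
$$Th(y):=1-\E\prod_i\big(1-h(y+\xi_i)\big),\qquad Mh(y):=\E\sum_ih(y+\xi_i),$$
and $Nh:=Mh-Th$. The operator $M$ is the linearization of $T$ at zero. It extends to unbounded functions through
\begin{equation}\label{e:m21}
M(e^{\cdot}w)(y)=e^y\,\E w(y+\zeta).
\end{equation}
By \eqref{e:mom}, $\E e^{\pm\delta\zeta}<\infty$. We fix
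$$\gamma:=\delta/4,\qquad \tau:=1-\gamma,\qquad a:=\tfrac12\min_\pm\big(\E e^{\pm\gamma\zeta}-1\big)>0,$$
and note that $\tau(1+\delta)\ge1+2\gamma$.

Consider a boundary $(\beta_n)$ and a final time $n_1$. Let $Q_n(y)$ be the probability that a particle located at $y$ at time $n$ starts a line of descent which is at or above $\beta_k$ at each time $k\in\{n,\dots,n_1\}$.

\begin{prop}\label{p:comp}
One has $Q_{n_1}=\un_{[\beta_{n_1},\infty)}$ and $Q_n=\un_{[\beta_n,\infty)}TQ_{n+1}$. Let $h_{n_0},\dots,h_{n_1}$ take their values in $[0,1]$.
\begin{itemize}
\item[(i)] If $h_{n_1}\ge Q_{n_1}$, and $h_n\ge Th_{n+1}$ on $[\beta_n,\infty)$ for $n<n_1$, then $Q_{n_0}\le h_{n_0}$.
\item[(ii)] If each $h_n$ vanishes below $\beta_n$, and $h_n\le Th_{n+1}$ for $n<n_1$, then $Q_{n_0}\ge h_{n_0}$.
\end{itemize}
\end{prop}

\begin{lemma}\label{l:N}
Let $h,\tilde h$ take their values in $[0,1]$. Then $Th\le\min(1,Mh)$ and $\sup|Th-T\tilde h|\le\E\nu\,\sup|h-\tilde h|$. If moreover $h,\tilde h\le\alpha e^{\tau\cdot}$ and $|h-\tilde h|\le\beta e^{\tau\cdot}$, then
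$$|Nh-N\tilde h|(y)\le C\beta\alpha^\delta e^{\tau(1+\delta)y},$$
where $C$ depends only on the law of $(\xi_i)$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{p:comp}]
The recursion follows by conditioning on the children of the particle. Since $T$ preserves the pointwise order, (i) and (ii) follow by backward induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:N}]
On the unit cube, the partial derivatives of $1-\prod_j(1-x_j)$ lie in $[0,1]$. This gives the first two claims. The $i$-th partial derivative of $\sum_jx_j-1+\prod_j(1-x_j)$ equals $1-\prod_{j\ne i}(1-x_j)$, which lies between $0$ and $\min(1,\sum_jx_j)\le(\sum_jx_j)^\delta$. Hence
$$|Nh-N\tilde h|(y)\le\beta\alpha^\delta\,\E\Big[\Big(\sum_ie^{\tau(y+\xi_i)}\Big)^{1+\delta}\Big],$$
and \eqref{e:mom} concludes the proof.
\end{proof}

\section{The linearized equation in a moving strip}\label{s:lin}

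Fix $A>0$. A \emph{strip} is a pair of $C^1$ functions $b,r$ on an interval $[n_0,n_1]$ with integer endpoints, such that
\begin{equation}\label{e:strip}
L:=r-b\ge L_*,\qquad r'=-\kappa L^{-2},\qquad |b'|\le AL^{-2}.
\end{equation}
The constant $L_*$ is large and is chosen last. In this section and the next, all constants depend only on $A$ and the law of $(\xi_i)$. When no time is indicated, $b$, $r$ and $L$ are evaluated at the integer time $n$.

Since $|L'|\le(A+\kappa)L^{-2}$, the functions $b,r,L$ vary by $O(L^{-2})$ during $[n,n+1]$, and
$$\Delta_n:=r(n)-r(n+1)=\kappa L^{-2}+O(L^{-5}).$$
For a sequence of functions $w=(w_n)$, define
$$\D_nw(y):=e^{\Delta_n}\E w_{n+1}(y+\zeta)-w_n(y).$$
By \eqref{e:m21},
\begin{equation}\label{e:MD}
M\big(e^{\cdot-r(n+1)}w_{n+1}\big)(y)=e^{y-r(n)}\big(w_n+\D_nw\big)(y).
\end{equation}
So $\D_nw$ measures how far $e^{y-r(n)}w_n(y)$ is from solving the linearized equation. We use the functions
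\begin{gather*}
v_n(y):=\frac L\pi\sin\frac{\pi(y-b)}L,\\
g_n(y):=e^{-\gamma(y-b)}+e^{-\gamma(r-y)},\qquad G_n(y):=e^{-\delta(y-b)}+e^{-\delta(r-y)} .
\end{gather*}
Note that $|v_n(y)|\le\min(|y-b|,|y-r|)$. The reverse inequality holds up to a factor $2/\pi$ within distance $L/2$ of $\{b,r\}$.

\begin{prop}\label{p:lin}
There are constants $K,C>0$ such that, for large $L_*$:
\begin{itemize}
\item[(i)] $\D_n(v-K)\le0\le\D_n(v+K)$ on $[b-L,r+L]$;
\item[(ii)] $\D_ng\ge ag_n$ and $G_n+\D_nG\le CG_n$ on $\R$.
\end{itemize}
\end{prop}

\begin{proof}
Write $L_+=L(n+1)$. The function $v_{n+1}$ is the imaginary part of a complex exponential of modulus $L_+/\pi$, and $\E e^{i\pi\zeta/L_+}=1-\kappa L_+^{-2}+O(L^{-3})$. Hence
$$\E v_{n+1}(y+\zeta)=(1-\kappa L_+^{-2})v_{n+1}(y)+O(L^{-2}).$$
For $|y-b|\le2L$, the time derivative of $v$ is $O(|L'|+|b'|)$, so that $v_{n+1}(y)=v_n(y)+O(L^{-2})$. Finally, $e^{\Delta_n}(1-\kappa L_+^{-2})=1+O(L^{-4})$. Therefore $|\D_nv|\le C_1L^{-2}$ on $[b-L,r+L]$ for some constant $C_1$.

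On the other hand, $\D_n1=e^{\Delta_n}-1\ge\kappa L^{-2}/2$. Thus (i) holds with $K=2C_1/\kappa$.

For (ii), the map $w\mapsto w+\D_nw$ multiplies each exponential in $g_n$ by $\E e^{\pm\gamma\zeta}+O(L^{-2})$. It multiplies each exponential in $G_n$ by $\E e^{\pm\delta\zeta}+O(L^{-2})$.
\end{proof}

\section{Building a super-solution and a sub-solution}\label{s:build}

We set $K_0:=2(K+3)$. Each construction involves a large constant $K_1>K_0$, and we take $L_*\ge4K_1$. The constants denoted by $C$ do not depend on $K_1$.

\subsection{The super-solution}

Let $W_n:=v_n-K-g_n$. Then $W_n\ge1$ on $[b+K_0,r-K_0]$. For $\Lambda\ge e^{K_1}$, define
$$h_n^+(y):=\begin{cases}0,&y<b+K_1,\\ \min\big(1,\Lambda e^{y-r}W_n(y)\big),&b+K_1\le y\le r-K_1,\\ 1,&y>r-K_1.\end{cases}$$

\begin{prop}\label{p:super}
For large enough $K_1$ and $L_*$, and for every $\Lambda\ge e^{K_1}$, one has $Th^+_{n+1}\le h^+_n$ on $[b(n)+K_1,\infty)$.
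\end{prop}

\begin{proof}
We first check that
\begin{equation}\label{e:maj}
h_n^+(y)\le\Lambda e^{y-r}\big(W_n(y)+CG_n(y)\big),\qquad y\in\R .
\end{equation}
On $[b+K_0,r-K_0]$ this holds even without $G_n$, because $W_n\ge1$ there and $\Lambda e^{y-r}\ge1$ for $y\ge r-K_1$. Outside this interval, $1+|W_n|\le CG_n$. So $W_n+CG_n\ge1$ there, and \eqref{e:maj} holds again.

Let $y\in[b+K_1,r-K_1]$. By \eqref{e:maj} at time $n+1$, \eqref{e:MD} and Proposition~\ref{p:lin},
$$Mh^+_{n+1}(y)\le\Lambda e^{y-r}\big(W_n-ag_n+CG_n\big)(y).$$
For such $y$, $G_n(y)\le e^{-(\delta-\gamma)K_1}g_n(y)$. If $K_1$ is large, the right-hand side is therefore at most $\Lambda e^{y-r}W_n(y)$. We conclude using $Th\le\min(1,Mh)$. For $y>r-K_1$ the claim holds because $h_n^+(y)=1$.
\end{proof}

\subsection{The sub-solution}

Now let $\eta:=e^{-\gamma K_1}$ and $W_n:=v_n+K+\eta g_n$. Put
$$I_n:=[b-K_1,r+K_1],\qquad J_n:=[b-K_0,r+K_0].$$
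On $I_n$ we have $\eta g_n\le2$, hence $W_n\le0$ on $I_n\setminus J_n$. For $\epsilon>0$, define
$$h_n^-(y):=\epsilon\,e^{y-r}\max(W_n(y),0)\,\un_{I_n}(y).$$
This function vanishes outside $J_n$ and is positive on $[b,r]$.

\begin{prop}\label{p:sub}
For large enough $K_1$ and $L_*$, and small enough $\epsilon$, one has $h_n^-\le1$ and $h_n^-\le Th_{n+1}^-$.
\end{prop}

\begin{proof}
If $y$ is at distance $d>K_1$ from $[b,r]$, then $W_n(y)\le d+K+2e^{\gamma(d-K_1)}$, while $G_n(y)\ge e^{\delta d}$. Consequently, on all of $\R$,
$$\max(W_n,0)\un_{I_n}\ge W_n-CK_1e^{-\delta K_1}G_n .$$
Let $y\in J_n$, so that $G_n(y)\le Cg_n(y)$. Using the last display at time $n+1$, \eqref{e:MD} and Proposition~\ref{p:lin}, we get for large $K_1$
\begin{align*}
Mh^-_{n+1}(y)&\ge\epsilon e^{y-r}\big(W_n+(a\eta-CK_1e^{-\delta K_1})g_n\big)(y)\\
&\ge\epsilon e^{y-r}W_n(y)+\tfrac12a\eta\,\epsilon\,e^{(1+\gamma)(y-r)} .
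\end{align*}
We now fix $K_1$. Since $W_n(y)\le|r-y|+K+2$ on $J_n$, we have $h_n^-(y)\le C\epsilon e^{\tau(y-r)}$ for all $y$. In particular $h_n^-\le1$ for small $\epsilon$. Lemma~\ref{l:N}, translated and applied with $\tilde h=0$, gives
$$Nh^-_{n+1}(y)\le C\epsilon^{1+\delta}e^{(1+\gamma)(y-r)},\qquad y\in J_n.$$
For small $\epsilon$, it follows that $Th_{n+1}^-(y)\ge\epsilon e^{y-r}W_n(y)$ on $J_n$. As $Th_{n+1}^-\ge0$ everywhere, the proof is complete.
\end{proof}

\section{Proof of Theorems~\ref{t:crit} and~\ref{t:seuil}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
\emph{Survival.} Let $L$ be a positive solution of \eqref{e:ode} on a half-line. Since $(L-f)'<0$, we have $L(t)=O(t^{1/3})$. Hence $L^2|f'|\le A$ for some $A$ and all large $t$. Let $K_0$ and $L_*$ be the corresponding constants in Proposition~\ref{p:sub}.

We claim that $L>L_*$ eventually. Indeed, $|f'|\le\kappa/(2L_*^2)$ after some time. If $L\le L_*$ at a later time, then $L'\le-\kappa/(2L_*^2)$ from then on, which contradicts $L>0$.

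Thus, for large $n_0$, the functions $b:=-f+K_0$ and $r:=b+L$ form a strip on $[n_0,n_1]$ for every $n_1$. The function $h_n^-$ vanishes below $-f(n)$. Apply Proposition~\ref{p:comp}(ii) and let $n_1\to\infty$. As generations are finite, a particle located at $b(n_0)$ at time $n_0$ starts an infinite surviving line with probability at least $h^-_{n_0}(b(n_0))>0$. The same holds from any higher position, in particular from any position above $K_0$.

Since $\P(\zeta>0)>0$, for large $n_0$ there is with positive probability a line of descent that stays non-negative and is above $K_0$ at time $n_0$. Hence $\P(A(f))>0$.

\emph{Extinction.} Assume that \eqref{e:ode} has no positive solution on a half-line. For a large integer $n_0$, let $L$ be the solution with $L(n_0)=f(n_0)+n_0^{1/3}$. As long as it exists, $L(t)\le f(t)+n_0^{1/3}\le Ct^{1/3}$. So $L^2|f'|\le A$, with $A$ \emph{independent of $n_0$}. Let $K_1$ and $L_*$ be the corresponding constants in Proposition~\ref{p:super}, and put $b:=-f-K_1$ and $r:=b+L$.

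By assumption, $L$ leaves $[L_*,\infty)$ in finite time. Let $n_1$ be the largest integer such that $L\ge L_*$ on $[n_0,n_1]$. Then $(b,r)$ is a strip on $[n_0,n_1]$. Moreover $L(n_1)\le L_*+1$, since $|L'|\le1$ while $L\ge L_*$.

Take $\Lambda:=e^{L_*+1}$, so that $h_{n_1}^+=1$ on $[-f(n_1),\infty)$. By Proposition~\ref{p:comp}(i), a particle located at $y$ at time $n_0$ has surviving descendants at time $n_1$ with probability at most $h_{n_0}^+(y)\le\Lambda L(n_0)e^{y-r(n_0)}$. Since $\E\sum_{|u|=n_0}e^{S(u)}=1$,
$$\P(A(f))\le\Lambda\big(f(n_0)+n_0^{1/3}\big)\exp\big(K_1-n_0^{1/3}\big).$$
The right-hand side tends to $0$ as $n_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:seuil}]
Only the values of $f$ at integers matter, so we may assume that $f$ is $C^1$ and apply Theorem~\ref{t:crit}. Put $s=\log t$ and $L=(6\kappa t)^{1/3}(1+u(s))$, and write $\varepsilon=\varepsilon_{k,\theta}$. In this proof, primes denote derivatives in $s$. For large $s$, equation \eqref{e:ode} becomes
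\begin{equation}\label{e:ric}
u'=-F(u)-\tfrac12(\varepsilon+3\varepsilon'),\qquad F(u):=\frac{u^2(3+2u)}{6(1+u)^2},\qquad u>-1.
\end{equation}
We have $\varepsilon'\le0$ and $\varepsilon'=O(s^{-3})$. Also $F(u)=u^2/2+O(u^3)$ near $0$, and $F(u)\le u^2/2$ for $u\ge0$. The functions $u_j:=\sum_{i\le j}1/\Pi_i$ satisfy $(1/\Pi_j)'=-u_j/\Pi_j$. Summing over $j\le k$ gives
\begin{equation}\label{e:uk}
u_k'+\tfrac12u_k^2=-\tfrac12\varepsilon_{k,1}.
\end{equation}

If $\theta\le1$, then \eqref{e:uk} shows that $u_k'\le-F(u_k)-\frac12(\varepsilon+3\varepsilon')$. A solution of \eqref{e:ric} started above $u_k$ at a large time therefore stays above $u_k>0$. It cannot blow up, since $F\ge0$, so it is global.

Let $\theta>1$, and suppose that $u$ is a global solution. For large $s$ we have $\varepsilon+3\varepsilon'>0$, so $u$ decreases to a limit in $[-1,\infty)$. This limit is $0$, since otherwise $u'$ would stay below a negative constant. Then $u'\le-u^2/4$ eventually, whence $u=O(1/s)$ and
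$$u'+\tfrac12u^2=-\tfrac12\varepsilon+O(s^{-3}).$$
Put $z:=\Pi_k(u-u_k)$. Subtracting \eqref{e:uk}, we obtain
$$\Pi_kz'=-\tfrac12\big(z^2+\theta-1\big)+O(\Pi_k^2s^{-3}).$$
The error term tends to $0$. Hence $(\arctan z)'\le-c/\Pi_k$ for some $c>0$ and all large $s$. This is impossible, because $\int^\infty ds/\Pi_k=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bbm}]
Let $X$ denote the positions in the branching Brownian motion. At integer times, $S=\sqrt2X-2n$ is a branching random walk satisfying \eqref{e:bord} and \eqref{e:mom}, with $\sigma^2=2$ and $a_c=\sqrt2A_c$. Let $f$ be as in Theorem~\ref{t:seuil}.

If $\theta>1$, then $\P(A(f+j))=0$ for every integer $j\ge0$, because $f$ and $f+j$ lead to the same equation \eqref{e:ode}. This proves one implication.

If $\theta\le1$, let $\tilde f$ correspond to $\varepsilon_{k+1,1}$, so that $\P(A(\tilde f))>0$. The mean number of particles with $S\ge-\tilde f(n)$ at time $n$ is at most $e^{\tilde f(n)}=e^{O(n^{1/3})}$. The probability that a given one has a descendant moving by more than $n^{1/4}$ during $[n,n+1]$ is $O(e^{-\sqrt n/2})$. By the Borel--Cantelli lemma, such a move occurs for only finitely many $n$. Since $(f-\tilde f)(n)/n^{1/4}\to\infty$, the other implication follows.
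\end{proof}

\section{Constant boundaries and proof of Theorem~\ref{t:cmd}}\label{s:flat}

In this section $\zeta$ is non-arithmetic. We translate the picture so that the walk starts at $x$ and is killed below $0$. Then
$$q_0=\un_{[0,\infty)},\qquad q_{n+1}=\un_{[0,\infty)}Tq_n.$$
To reduce the errors from $O(1)$ to $o(1)$, we attach the exact profiles $R$ and $\Phi$ to the two ends of the arch.

\subsection{The two profiles}

Set $R:=0$ on $(-\infty,0)$. The Markov property gives $\E R(x+\zeta)=R(x)$ for $x\ge0$, and we have $R(x)\ge R(0)>0$ for such $x$. By the renewal theorem for ladder heights, the limit $c_0$ exists, and
$$\rho_0(x):=R(x)-x-c_0$$
is bounded on $[0,\infty)$ and tends to $0$.

We use the following known facts, which hold under weaker moment assumptions than \eqref{e:mom}. First, $D$ is finite, non-negative, and almost surely positive exactly on the event of non-extinction, whose probability we call $p$. It satisfies $D=\sum_ie^{\xi_i}D_i$, where the $D_i$ are independent copies of $D$, independent of $(\xi_i)$ \cite{BK,Aid}. Thus $\Phi$ is continuous, increases from $0$ to $p$, and satisfies $T\Phi=\Phi$. Second, by a theorem of Buraczewski, Iksanov and Mallein \cite{BIM}, in the non-arithmetic case
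$$H(x):=\E[D;D\le x]=\log x+\mathrm{const}+o(1),\qquad x\to\infty .$$

\begin{lemma}\label{l:onde}
Let $\omega(z):=e^z\Phi(-z)$. The limit $c_1$ exists. The function $\rho_1(z):=\omega(z)-z-c_1$ and its derivative are bounded on $[0,\infty)$ and tend to $0$.
\end{lemma}

\begin{proof}
Let $m(u):=-\frac{d}{du}\frac{1-e^{-u}}u$. This is a probability density on $(0,\infty)$, bounded by $C(1+u)^{-2}$. By Fubini's theorem,
$$\omega(z)=\int_0^\infty H(e^zu)m(u)\,du,\qquad \omega(z)-\omega'(z)=\int_0^\infty H(e^zu)e^{-u}\,du .$$
Since $H-\log^+$ is bounded and converges, dominated convergence shows that $\omega(z)-z$ and $\omega(z)-\omega'(z)-z$ both converge. So $\omega'$ has a limit, which must be $1$.
\end{proof}

\begin{lemma}\label{l:conc}
Let $\lambda>0$, $\lambda\ne1$, and $\Phi_\lambda:=\min(\lambda\Phi,1)$. The function $\lambda\Phi-T\Phi_\lambda$ has the sign of $\lambda-1$. It is bounded away from $0$ on every half-line $[-Z,\infty)$.
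\end{lemma}

\begin{proof}
Given finitely many $x_i\in(0,1]$, the function $\lambda\mapsto1-\prod_i(1-\min(\lambda x_i,1))$ is concave and vanishes at $0$. It is strictly concave near $0$ if there are at least two indices. Its ratio to $\lambda$ is therefore non-increasing, and strictly decreasing in the latter case. Take $x_i=\Phi(y+\xi_i)$ and use $T\Phi=\Phi$ and $\P(\nu\ge2)>0$. This gives the strict sign at every $y\in(-\infty,+\infty]$, where $\Phi(+\infty)=p$. The last claim follows by continuity on $[-Z,+\infty]$.
\end{proof}

\subsection{Refined super- and sub-solutions}

Fix $B\ge1$ such that $\E[e^{-\gamma\zeta};e^{-\gamma\zeta}>B]\le a$. For $\epsilon\in[-1,1]$, put
$$c_\epsilon:=c_*-(B+2/\kappa)\epsilon.$$
Let $\psi$ solve, on $[0,1]$, the equation
\begin{equation}\label{e:psi}
\frac{\sigma^2}2(\psi''+\pi^2\psi)+\Big(\kappa s-\frac{\pi^2\E\zeta^3}6\Big)\cos\pi s+\frac{(2c_\epsilon-1)\kappa}\pi\sin\pi s=-\epsilon,
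\end{equation}
with $\psi(0)=c_0+B\epsilon$ and $\psi(1)=c_1$. By the Fredholm alternative, this problem is solvable if and only if the identity obtained by integrating \eqref{e:psi} against $\sin\pi s$ holds. That identity is
$$\frac\kappa\pi(c_0+c_1+B\epsilon)-\frac\kappa{4\pi}+\frac{(2c_\epsilon-1)\kappa}{2\pi}=-\frac{2\epsilon}\pi,$$
and it is equivalent to the definition of $c_\epsilon$. We take $\psi$ affine in $\epsilon$, and extend it to a smooth function with compact support.

For large $L$, write $z:=L-x$ and define
\begin{gather*}
V_L(x):=\frac L\pi\sin\frac{\pi x}L+\psi\Big(\frac xL\Big),\qquad g(x):=e^{-\gamma x}+e^{-\gamma z},\\
w_L(x):=V_L(x)+\rho_0(x)+\rho_1(z)-\epsilon g(x).
\end{gather*}
Let $\lambda\in[1/2,2]$ satisfy $\lambda\ne1$ and $\lambda\Phi(0)<1$. Set
$$h_L(x):=\begin{cases}0,&x<0,\\ \lambda e^{-z}w_L(x),&0\le x\le L,\\ \Phi_\lambda(x-L),&x>L.\end{cases}$$
Below, $o(\cdot)$ refers to $L\to\infty$ with $\lambda$ and $\epsilon$ fixed, and is uniform in $x$. The constants $C$ and those implied by $O(\cdot)$ do not depend on $\lambda$ or $\epsilon$.

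Taylor's formula at the two ends of $[0,L]$ gives
\begin{equation}\label{e:bouts}
\begin{aligned}
V_L(x)&=x+c_0+B\epsilon+O(|x|/L+|x|^3/L^2),\\
V_L(x)&=z+c_1+O(|z|/L+|z|^3/L^2).
\end{aligned}
\end{equation}
Define $\chi$ by $h_L(x)=\Phi_\lambda(-z)+\lambda e^{-z}\chi(x)$. Then $\chi=0$ for $x>L$, and $\chi=-\omega(z)$ for $x<0$. On $[0,L]$, $\chi$ coincides with
$$\bar\chi(x):=w_L(x)-\omega(z)=V_L(x)-z-c_1+\rho_0(x)-\epsilon g(x).$$
By \eqref{e:bouts}, $|\chi(x)|e^{-\gamma z}\le2|\epsilon|+o(1)$ for $z\ge0$. Hence
\begin{equation}\label{e:proche}
|h_L(x)-\Phi_\lambda(-z)|\le(4|\epsilon|+o(1))\,e^{-\tau z}\,\un_{\{z\ge0\}} .
\end{equation}

For small $|\epsilon|$ and large $L$, it follows that $h_L\le1$. Moreover $\inf_{[0,L]}w_L>0$. Indeed, $w_L$ equals $R(x)+O(\epsilon)+o(1)$ for bounded $x$ and $\omega(z)+O(\epsilon)+o(1)$ for bounded $z$, and the sine dominates elsewhere.

\begin{prop}\label{p:fin}
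Let $\epsilon\ne0$ have the sign of $\lambda-1$, with $|\epsilon|$ small enough depending on $\lambda$. Put $L_n:=\ell_n+c_\epsilon$. For all large $n$ and all $x\ge0$,
$$\epsilon\,\big(Th_{L_n}(x)-h_{L_{n+1}}(x)\big)\le0 .$$
\end{prop}

\begin{proof}
Write $L=L_n$ and $L_+=L_{n+1}$. Then
$$\Delta:=L_+-L=\kappa L^{-2}+2c_\epsilon\kappa L^{-3}+O(L^{-4}).$$

\emph{Step 1: the linear part.} For $0\le x\le L$, put $s=x/L$ and
$$\mathcal B(x):=\big[\E\chi(x+\zeta)-\chi(x)\big]+\big[w_L(x)-e^{-\Delta}w_{L_+}(x)\big].$$

We first replace $\chi$ by $\bar\chi$ in the first bracket. The functions $\rho_0$ and $x\mapsto z+c_1$ contribute nothing, because $\E R(x+\zeta)=R(x)$ and $\E\zeta=0$. Expanding $V_L$ to third order, we find that $\E\bar\chi(x+\zeta)-\bar\chi(x)$ equals
$$-\frac{\kappa}{\pi L}\sin\pi s+\frac1{L^2}\Big(\frac{\sigma^2}2\psi''(s)-\frac{\pi^2\E\zeta^3}6\cos\pi s\Big)-\epsilon\big(\E g(x+\zeta)-g(x)\big)+O(L^{-3}).$$
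To account for the replacement, observe from \eqref{e:bouts} that
\begin{align*}
(\chi-\bar\chi)(x')&=-w_L(x')=-\epsilon(B-e^{-\gamma x'})+o(1)e^{-\delta x'},&&x'<0,\\
|\chi-\bar\chi|(x')&\le(C|\epsilon|+o(1))e^{\delta(x'-L)},&&x'>L.
\end{align*}
Taking expectations at $x'=x+\zeta$ adds the terms
$$-\epsilon\,\E\big[B-e^{-\gamma(x+\zeta)};\,x+\zeta<0\big]+O(|\epsilon|e^{-\delta z})+o(g(x)).$$

The second bracket equals $(1-e^{-\Delta})w_L-e^{-\Delta}(w_{L_+}-w_L)$. The terms $L^{-2}g$, $L^{-2}\rho_0(x)$, $L^{-2}\rho_1(z)$ and $\rho_1(z+\Delta)-\rho_1(z)$ are all $o(L^{-2}+g)$. This is because $\rho_0,\rho_1,\rho_1'$ are bounded and tend to $0$, and $g$ is bounded below when $x$ or $z$ is bounded. Also $\partial_LV_L=\pi^{-1}\sin\pi s-s\cos\pi s+O(1/L)$. So the second bracket is
$$\frac\kappa{\pi L}\sin\pi s+\frac\kappa{L^2}\Big(\psi(s)+s\cos\pi s+\frac{2c_\epsilon-1}\pi\sin\pi s\Big)+o(L^{-2}+g(x)).$$

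Adding up and using \eqref{e:psi}, we obtain
\begin{equation}\label{e:B}
\mathcal B(x)=-\epsilon\big(L^{-2}+\Gamma(x)\big)+O(|\epsilon|e^{-\delta z})+o(L^{-2}+g(x)),
\end{equation}
where
$$\Gamma(x):=\E g(x+\zeta)-g(x)+\E\big[B-e^{-\gamma(x+\zeta)};\,x+\zeta<0\big].$$
We have $\E g(x+\zeta)-g(x)\ge2ag(x)$. By the choice of $B$, the last expectation is at least $-ae^{-\gamma x}$. Hence $\Gamma\ge ag$.

\emph{Step 2: the region $z\ge Z$.} Write $T=M-N$ and compare $h_L$ with $\Phi_\lambda(\cdot-L)$. By \eqref{e:m21}, \eqref{e:proche} and Lemma~\ref{l:N}, for $0\le x\le L$,
$$Th_L(x)-h_{L_+}(x)=(T\Phi_\lambda-\lambda\Phi)(-z)+\lambda e^{-z}\Big(\mathcal B(x)+O\big((|\epsilon|+o(1))e^{-2\gamma z}\big)\Big).$$
By Lemma~\ref{l:conc}, the first term has the sign of $-\epsilon$. By \eqref{e:B}, the large parenthesis divided by $\epsilon$ is at most
$$-L^{-2}-ag(x)+Ce^{-2\gamma z}+o(L^{-2}+g(x)).$$
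Choose $Z\ge0$, \emph{independent of $\lambda$ and $\epsilon$}, such that $Ce^{-\gamma Z}\le a/2$. For $z\ge Z$ and large $L$ the last display is negative, which proves the claim in this region.

\emph{Step 3: the region $z\le Z$.} By Lemma~\ref{l:conc}, here $|\lambda\Phi-T\Phi_\lambda|(-z)\ge m_\lambda$ for some $m_\lambda>0$ independent of $\epsilon$. By \eqref{e:proche}, Lemma~\ref{l:N} and the uniform continuity of $\Phi$,
\begin{align*}
Th_L(x)&=T\Phi_\lambda(-z)+O(\epsilon)+o(1),\\
h_{L_+}(x)&=\min\big(1,\ \lambda\Phi(-z)+O(\epsilon)+o(1)\big).
\end{align*}
Since also $Th_L\le1$, the claim follows as soon as $|\epsilon|$ is small compared with $m_\lambda$ and $L$ is large.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:cmd}]
Take $\lambda$ and $\epsilon$ as in Proposition~\ref{p:fin}, whose conclusion holds for $n\ge n_1$, say.

If $\lambda<1$, then $h_{L_{n_1}}\le q_0$. By induction, $h_{L_{n_1+n}}\le q_n$ for all $n$.

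If $\lambda>1$, we claim that $q_{n_2}\le h_{L_{n_1}}$ for some $n_2$. By Theorem~\ref{t:crit} with constant $f$, $q_n\to0$ pointwise. The convergence is uniform on bounded sets, since $q_n$ is non-decreasing. On bounded subsets of $[0,\infty)$, $h_{L_{n_1}}$ is bounded below by a positive constant. For large $x$, $h_{L_{n_1}}(x)$ equals $1$ if $p=1$, and exceeds a constant larger than $p$ if $p<1$. Finally, $\sup q_n$ is at most the probability that generation $n$ is non-empty, which tends to $p$. This proves the claim, and by induction $q_{n_2+n}\le h_{L_{n_1+n}}$ for all $n$.

In both cases, $q_n$ is compared with $h_L$ for some $L=\ell_n+c_\epsilon+o(1)$. For such $L$, \eqref{e:proche} and \eqref{e:bouts} give, for fixed $y\in\R$ and $x\ge0$,
\begin{align*}
h_L(\ell_n+y)&=\Phi_\lambda(y-c_\epsilon)+O(\epsilon)+o(1),\\
e^{\ell_n-x}h_L(x)&=\lambda e^{-c_\epsilon}\big(R(x)+O(\epsilon)\big)+o(1).
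\end{align*}
Let $n\to\infty$, then $\epsilon\to0$, and finally $\lambda\to1$ from either side.
\end{proof}

\begin{remark}
Theorem~\ref{t:crit} covers arithmetic walks, but Theorem~\ref{t:cmd} does not. In that case the limits $c_0$ and $c_1$ need not exist, and we have not treated the periodic corrections that should replace them.
\end{remark}

\section{Connection with oscillation theory}\label{s:disc}

\subsection{Kneser's constant}

If $F(u)$ is replaced by $u^2/2$ and $\varepsilon'$ is dropped, then \eqref{e:ric} becomes a Riccati equation. The substitution $u=2Y'/Y$ turns it into
$$Y''+\tfrac14\varepsilon(s)Y=0,\qquad s=\log t .$$
Extinction corresponds to the oscillation of $Y$. For $\varepsilon=\theta/s^2$, the solutions are combinations of $s^{(1\pm\sqrt{1-\theta})/2}$, and these exponents become complex at $\theta=1$. This is Kneser's classical threshold. The functions $\varepsilon_{k,\theta}$ form the scale of its well-known refinements (see \cite[Chapter XI]{Har}). Complex exponents thus appear twice: in space, where they produce the arch $v_n$, and in logarithmic time, where they decide whether the arch can be maintained forever.

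\subsection{Discussion}

For a linear boundary, \eqref{e:ode} has the constant solution $L=\sqrt{\kappa/f'}$. This is the width of the arch used in \cite{BG}, and $e^{-L}$ is the order of the survival probability on the logarithmic scale \cite{GHS}. The sub-solution of \cite{BG} absorbs the non-linearity by lowering the growth rate everywhere, at the cost of a term of order $\log L$. Here the non-linearity is absorbed by the boundary layer $g_n$, at a bounded cost. The same layer handles unbounded steps.

Comparison with linear problems having moving Dirichlet boundaries, including corrections near those boundaries, is also a standard tool for the Fisher--KPP equation; see for instance \cite{HNRR}. The proof of Theorem~\ref{t:cmd} is of that analytic kind. It differs from the proof for branching Brownian motion in \cite{MS}, which goes through a continuous-state branching process.

\begin{thebibliography}{99}
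\bibitem{Aid} E. A\"id\'ekon, Convergence in law of the minimum of a branching random walk, \emph{Ann. Probab.} 41 (2013).
\bibitem{AJ} E. A\"id\'ekon and B. Jaffuel, Survival of branching random walks with absorption, \emph{Stochastic Process. Appl.} 121 (2011).
\bibitem{BG} J. B\'erard and J.-B. Gou\'er\'e, Survival probability of the branching random walk killed below a linear boundary, \emph{Electron. J. Probab.} 16 (2011); arXiv:0911.3755.
\bibitem{BBS} J. Berestycki, N. Berestycki and J. Schweinsberg, Critical branching Brownian motion with absorption: survival probability, \emph{Probab. Theory Related Fields} 160 (2014).
\bibitem{BK} J. D. Biggins and A. E. Kyprianou, Measure change in multitype branching, \emph{Adv. Appl. Probab.} 36 (2004).
\bibitem{BLSW} J. D. Biggins, B. D. Lubachevsky, A. Shwartz and A. Weiss, A branching random walk with a barrier, \emph{Ann. Appl. Probab.} 1 (1991).
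\bibitem{BIM} D. Buraczewski, A. Iksanov and B. Mallein, On the derivative martingale in a branching random walk, \emph{Ann. Probab.} 49 (2021).
\bibitem{DS} B. Derrida and D. Simon, The survival probability of a branching random walk in presence of an absorbing wall, \emph{Europhys. Lett.} 78 (2007).
\bibitem{FZ} M. Fang and O. Zeitouni, Consistent minimal displacement of branching random walks, \emph{Electron. Commun. Probab.} 15 (2010).
\bibitem{FHS} G. Faraud, Y. Hu and Z. Shi, Almost sure convergence for stochastically biased random walks on trees, \emph{Probab. Theory Related Fields} 154 (2012).
\bibitem{GHS} N. Gantert, Y. Hu and Z. Shi, Asymptotics for the survival probability in a killed branching random walk, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011).
\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher--KPP equations, \emph{Netw. Heterog. Media} 8 (2013).
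\bibitem{Har} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.
\bibitem{Jaf} B. Jaffuel, The critical barrier for the survival of branching random walk with absorption, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012).
\bibitem{Kes} H. Kesten, Branching Brownian motion with absorption, \emph{Stochastic Process. Appl.} 7 (1978).
\bibitem{MS} P. Maillard and J. Schweinsberg, Yaglom-type limit theorems for branching Brownian motion with absorption, \emph{Ann. H. Lebesgue} 5 (2022).
\bibitem{Mal} B. Mallein, Necessary and sufficient conditions for the convergence of the consistent maximal displacement of the branching random walk, \emph{Braz. J. Probab. Stat.} 33 (2019).
\bibitem{MMQ} C. Mueller, L. Mytnik and J. Quastel, Effect of noise on front propagation in reaction-diffusion equations of KPP type, \emph{Invent. Math.} 184 (2011).
\bibitem{Rob} M. I. Roberts, Fine asymptotics for the consistent maximal displacement of branching Brownian motion, \emph{Electron. J. Probab.} 20 (2015).
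\end{thebibliography}

\appendix
\section{The assumptions on the walk}

Under \eqref{e:bord} and \eqref{e:mom}, the function $t\mapsto\E\sum_ie^{t\xi_i}$ is strictly convex on $[0,1+\delta]$, with minimum $1$ at $t=1$. Hence $\E\nu>1$. So $p>0$ and $\P(\nu\ge2)>0$, as used in Section~\ref{s:flat}.

Consider a walk with displacements $X_i$, and let $\phi(t):=\log\E\sum_ie^{tX_i}$. Suppose that $t^*\phi'(t^*)=\phi(t^*)$ at some point $t^*>0$ interior to the domain of $\phi$. Then $\xi_i:=t^*X_i-\phi(t^*)$ satisfies \eqref{e:bord}, with $\sigma^2=(t^*)^2\phi''(t^*)$, provided this number is positive. If $\nu$ is bounded, then \eqref{e:mom} holds for small $\delta$, because
$$\Big(\sum_ie^{t\xi_i}\Big)^{1+\delta}\le\nu^\delta\sum_ie^{t(1+\delta)\xi_i}.$$
This covers the binary walks of \cite{BG}, without the restriction to bounded steps.

For branching Brownian motion observed at time one, $\xi_i=\sqrt2X_i-2$ gives $\E\sum_ie^{t\xi_i}=e^{(t-1)^2}$. The number $\nu$ is geometric, and given $\nu$ each $X_i$ is standard Gaussian. The same inequality then yields \eqref{e:mom} with $\delta=1$.

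\end{document}
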